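\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{i\partial\bar{\partial}}
\newcommand{\p}{\partial}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Schauder estimates on polyhedral spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an interior Schauder estimate for the Laplacian on polyhedral spaces of any dimension, with arbitrary cone angles. A parallel component of the Hessian obeys such an estimate if and only if it satisfies an explicit algebraic condition along the faces of codimension two, and we characterize the optimal H\"older exponent. In particular, the complex Hessian is controlled on every polyhedral K\"ahler space with cone angles at most $2\pi$. This extends the estimates of Donaldson, Guo-Song and de Borbon-Edwards on products of cones, and that of Edelen-Li on non-obtuse polyhedral cones.
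\end{abstract}

\maketitle

\section{Introduction}

The linear theory of K\"ahler metrics with cone singularities rests on Donaldson's Schauder estimate \cite{Don} on $\C_\beta\times\R^{m-2}$, where $\C_\beta$ is the cone over a circle of length $2\pi\beta$. Guo-Song \cite{GS2} and de Borbon-Edwards \cite{dBE} extended it to products of several such cones, which model divisors with normal crossings. In each case only a part of the Hessian is estimated, and that part includes $\dd u$.

Products are very special among flat cones. There are flat K\"ahler cone metrics on $\C^2$ singular along three or more lines \cite{Pan}, and hyperplane arrangements give examples in every dimension \cite{CHL,dBP}. Their links are singular along nested strata, and in general their spectra are unknown. De Borbon-Spotti \cite{dBS} developed a weighted theory in complex dimension two, and remarked that it does not reach these higher dimensional configurations. In this paper we treat all polyhedral spaces, K\"ahler or not, and determine exactly which parallel components of the Hessian satisfy a Schauder estimate.

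\subsection{Main result}

A \emph{polyhedral space} $X$ of dimension $m\geq2$ is a finite connected complex of Euclidean simplices, or of Euclidean simplicial cones with a common vertex $o$, glued by isometries. In the second case we call $X$ a \emph{polyhedral cone}. We require that every face lies in an $m$-face, that every $(m-1)$-face lies in exactly two, and that faces of codimension at least two have connected links. The space need not be a manifold. We write $X^\reg$ for the set where $X$ is locally isometric to $\R^m$, and $g$ for the flat metric there. A small ball about any point $x$ is isometric to a ball about the vertex of a polyhedral cone $T_xX$, the tangent cone.

Let $E$ be a parallel subbundle of $S^2T^*X^\reg$, with orthogonal projection $\pi_E$. The operator to be estimated is
\[ Du=\pi_E\Hess u . \]
If $\sigma$ is a tensor and $\gamma$ is a path in $X^\reg$, of length $|\gamma|$ and with parallel transport $\Pi_\gamma$, we set
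\[ \osc_\gamma\sigma=|\sigma(\gamma(1))-\Pi_\gamma\sigma(\gamma(0))|,\qquad [\sigma]_{\alpha,\Omega}=\sup_{\gamma\subset\Omega^\reg}\frac{\osc_\gamma\sigma}{|\gamma|^\alpha}, \]
and $\|\sigma\|_{C^\alpha(\Omega)}=\sup_{\Omega^\reg}|\sigma|+[\sigma]_{\alpha,\Omega}$.

Near an interior point of an $(m-2)$-face, $X$ is isometric to $\R^{m-2}\times\C_\beta$, and $2\pi\beta$ is the \emph{cone angle} of the face. The cotangent bundle splits accordingly as $T\oplus N$. Write $S^2_0$ for trace-free symmetric tensors and $\odot$ for the symmetric product. We call $E$ \emph{admissible} if, at every $(m-2)$-face,
\begin{itemize}
\item[(A1)] $E$ is orthogonal to $S^2_0N$ when $\beta>1/2$ and $\beta\neq1$;
\item[(A2)] $E$ is orthogonal to $T\odot N$ when $\beta>1$.
\end{itemize}
The bundle $E$ induces one on each tangent cone. Let $\mathcal I_E$ be the set of degrees of those homogeneous harmonic functions $P$, on any tangent cone of $X$, for which $DP$ is \emph{not} parallel. We define
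\begin{equation}
\mu=\mu(X,E)=\min\{1,\ \inf\mathcal I_E-2\}.
\end{equation}

\begin{theorem}\label{main}
Let $X$ be a polyhedral space and $E\subset S^2T^*X^\reg$ a parallel subbundle.
\begin{enumerate}
\item[(a)] We have $\mu>0$ if and only if $E$ is admissible. If $E$ is not admissible, there is a harmonic function $h$ on a ball with $Dh$ unbounded near the center.
\item[(b)] Let $E$ be admissible and let $\Omega'\Subset\Omega\subset X$ be open. Let $u\in W^{1,2}(\Omega)$ be a weak solution of $\Delta u=f$, where $|f(x)-f(y)|\leq\kappa(d(x,y))$ for a non-decreasing function $\kappa$, and suppose that
\begin{equation}\label{Theta}
\Theta(r)=\big(\|u\|_{L^2(\Omega)}+\|f\|_{L^\infty(\Omega)}\big)r^\mu+\int_0^r\frac{\kappa(t)}{t}dt+r^\mu\int_r^\infty\frac{\kappa(t)}{t^{1+\mu}}dt
\end{equation}
is finite. Then, for every path $\gamma$ in the regular part of $\Omega'$,
\begin{equation}\label{est}
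\sup_{\Omega'}|Du|\leq C\,\Theta(1),\qquad \osc_\gamma Du\leq C\,\Theta(|\gamma|),
\end{equation}
with $C=C(X,E,\Omega',\Omega)$. In particular, for $0<\alpha<\mu$,
\begin{equation}\label{schauder}
\|Du\|_{C^\alpha(\Omega')}\leq\frac{C}{\alpha(\mu-\alpha)}\big(\|f\|_{C^\alpha(\Omega)}+\|u\|_{L^2(\Omega)}\big).
\end{equation}
\item[(c)] If $0<\mu\leq\alpha<1$, there is a weak solution of $\Delta u=f\in C^\alpha$ on a ball such that $Du$ is not $C^\alpha$ on any neighborhood of the center.
\end{enumerate}
\end{theorem}

Three comments may help in reading the statement.
\begin{enumerate}
\item Loops are allowed in \eqref{est}. Components of $Du$ that are moved by the local holonomy therefore tend to zero at the singular set, as in Donaldson's definition of H\"older forms.
\item Homogeneous harmonic functions with $DP=0$ play no role. There can be many of them, with degrees on both sides of $2$, and \eqref{schauder} holds even if $2+\alpha$ is such a degree.
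\item The sign of $\mu$ is decided in codimension two, but its value is not. In Appendix \ref{four} we give K\"ahler cones on $\C^2$, singular along four lines with a fixed angle, for which $\mu$ is arbitrarily small. On products there are explicit bounds; see Appendix \ref{products}.
\end{enumerate}

\subsection{Sketch of proof of Theorem \ref{main}}

We consider cones $Y=\R^k\times Z$ and argue by induction on $c=\dim Z$, so that the estimate is known away from $V=\R^k\times\{o\}$. Let $P$ be homogeneous harmonic of degree $d\leq2$. Then $DP$ is a harmonic section of a flat bundle, and it is bounded on the link of $Z$, even though $\Hess P$ may not be. An integration by parts shows that $DP$ is parallel provided $d>4-c$. This leaves $c=2$, which produces (A1) and (A2), and the degrees $d\leq1$ when $c=3$, which need a separate holonomy argument.

Next we approximate $u$, at each point $p\in V$ and each scale, by harmonic functions of degree less than $2+\mu$. Their images under $D$ are parallel and converge to a parallel tensor $\tau_p$. The inductive estimate, applied to the approximation error away from $V$, bounds $Du-\tau_p$ and gives \eqref{est}. We never need to know what the approximating functions are.

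\subsection{The complex Hessian and the full Hessian}

We call $X$ \emph{polyhedral K\"ahler} if $X^\reg$ carries a parallel orthogonal complex structure $J$; compare \cite{Pan}. If $E$ is the bundle of $J$-invariant tensors, then $Du$ is identified with $\dd u$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] On a polyhedral K\"ahler space of complex dimension at least two, $\dd u$ satisfies an interior Schauder estimate for some $\alpha>0$ if and only if all cone angles are at most $2\pi$.
\item[(b)] On a polyhedral space, $\Hess u$ satisfies an interior Schauder estimate for some $\alpha>0$ if and only if all cone angles other than $2\pi$ are at most $\pi$.
\end{enumerate}
In both cases the exponents $\alpha\in(0,1)$ that work are exactly those below $\mu$.
\end{corollary}

\begin{proof}
We check admissibility, which is immediate in (b). At a face with $\beta<1$, the fixed space of the holonomy is $T$. Hence $J$ preserves $T$ and $N$ and acts by $-1$ on $S^2_0N$, which gives (A1). At a face with $\beta>1$, conditions (A1) and (A2) say that a non-zero $v\in N$ is an eigenvector of every element of $E$. This fails for the projection onto a complex line that neither contains $v$ nor is orthogonal to it.
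\end{proof}

For angles at most $2\pi$ we also prove a pointwise estimate of Campanato type (Proposition \ref{pointwise}). In the compact K\"ahler case we treat metrics with H\"older coefficients and obtain openness for the complex Monge-Amp\`ere equation (Proposition \ref{kahler}).

\subsection{Comparison with other works}

The theorem of de Borbon-Edwards \cite{dBE} concerns $\C_{\beta_1}\times\dots\times\C_{\beta_n}\times\R^k$ with $\beta_a<1$, and uses an explicit list of the subquadratic harmonic functions. We recover their H\"older estimate in Appendix \ref{products}, and we take from them the principle that it is governed by the action of $D$ on those functions. On the same spaces Guo-Song \cite{GS1,GS2} obtained moduli of the form \eqref{Theta}, following Wang \cite{Wan}. Gui-Yin \cite{GY} allow one cone factor of any angle. In complex dimension two, divisors without normal crossings are treated in \cite{dBS}, and for certain non-flat metrics in \cite{dBE2}. We do not address the parabolic estimates of \cite{GS2} or the higher order estimates of \cite{GY}.

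The work closest to ours in method is that of Edelen-Li \cite{EL}. They prove $C^{2,\alpha}$ regularity, for some $\alpha>0$, for the Neumann problem on polyhedral cones in $\R^m$ with dihedral angles at most $\pi/2$. After doubling, this is a case of Corollary \ref{cor}(b). Their proof alternates between regularity and a spectral gap obtained from a Bochner formula, and our induction has the same shape. In their setting the whole Hessian is bounded and subquadratic harmonic functions are polynomials. Both facts fail once a singular face has angle greater than $\pi$. What is new here is the treatment of partial Hessians in that situation, the necessary and sufficient condition, and the optimal exponent.

The Bochner argument by induction on links goes back to Cheeger \cite{Che}. Induction over strata under spectral hypotheses is classical for domains with corners \cite{Dau,MR}, and approximation at successive scales follows Caffarelli \cite{Caf}. That harmonic functions of degree less than two on Calabi-Yau cones are pluriharmonic is known for smooth links and for certain limit cones; see \cite{HS,Chi}.

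\subsection*{Organization}
Section 2 collects facts about weak solutions. Section 3 shows that $DP$ is parallel for subquadratic $P$; see Propositions \ref{codim2} and \ref{gap}. Section 4 contains the approximation at a vertex, Lemma \ref{approx}. In Section 5 we prove Theorem \ref{main} and its two extensions. The appendix discusses the value of $\mu$.

\section{$L^2$-theory}

\subsection{Preliminaries and notation}

The singular set $\Sigma=X\setminus X^\reg$ lies in the $(m-2)$-skeleton. Since links are connected, $X^\reg$ is connected and $X$ is its metric completion. For functions, our H\"older condition is therefore locally the usual one.

On a polyhedral cone $Y$ we write $\rho=d(o,\cdot)$, $B_r=B(o,r)$, $L=\{\rho=1\}$ and $R=\rho\p_\rho$. The regular part of $L$ is connected. We have $\nabla R=\mathrm{id}$, so $\Hess\rho^2=2g$. We use the scaled norms
\[ \|u\|_{B(x,r)}=\Big(r^{-m}\int_{B(x,r)}u^2\Big)^{1/2}. \]
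A tensor is \emph{homogeneous of degree $e$} if its components, in frames parallel along rays, scale like $\rho^e$. A parallel tensor has constant norm, so it vanishes if it is homogeneous of non-zero degree.

Every tangent cone is $\R^m$ or has the form $Y=\R^k\times Z$, with $Z$ a polyhedral cone of dimension $c\geq2$. We call $c$ the \emph{depth} of this presentation, and give $\R^m$ depth zero. We write $s_i$ for the coordinates on $\R^k$ and call $V=\R^k\times\{o\}$ the \emph{spine}. At points of $V$ the tangent cone is $Y$. At all other points it has a presentation of smaller depth.

The differentials of dilations, and of translations along $V$, are multiples of parallel transport along their orbits. These maps therefore preserve every parallel subbundle. It follows that $E$ extends from a small ball about $x$ to $T_xX$, and that only finitely many pairs $(T_xX,E)$ occur. Admissibility passes to tangent cones, and $\mu(X,E)=\min_x\mu(T_xX,E)$.

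\subsection{Weak solutions}

Let $W^{1,2}(\Omega)$ be the space of functions on $\Omega^\reg$ with $u,\nabla u\in L^2$.

\begin{lemma}\label{cutoff}
On a bounded subset of $X$, or on the link of a polyhedral cone, there are Lipschitz functions $0\leq\chi_j\leq1$ that vanish near the singular set, are eventually $1$ on each compact subset of the regular part, and satisfy $\int|\nabla\chi_j|^2\to0$.
\end{lemma}

\begin{proof}
Let $t$ be the distance to the singular set. The set $\{t<\epsilon\}$ has volume $O(\epsilon^2)$. The function $\log(t/\epsilon^2)/\log(1/\epsilon)$, truncated at $0$ and $1$, thus has energy $O(1/|\log\epsilon|)$.
\end{proof}

Let $W^{1,2}_0(\Omega)$ be the closure of $C_c^\infty(\Omega^\reg)$. By truncating, multiplying by $\chi_j$ and mollifying, we see that it contains every $W^{1,2}$ function with compact support in $\Omega$. We call $u\in W^{1,2}(\Omega)$ a weak solution of $\Delta u=f\in L^2$ if $\int\langle\nabla u,\nabla\psi\rangle=-\int f\psi$ for all $\psi\in W^{1,2}_0(\Omega)$. For $u\in W^{1,2}$ it is thus enough to check the equation on $\Omega^\reg$. Harmonic functions are always assumed to be locally in $W^{1,2}$. The test function $\eta^2u$ gives the usual Caccioppoli inequality.

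\begin{lemma}[Harmonic approximation]\label{harm}
Let $\Omega\subset B_r$ be an open set in a polyhedral cone and $f\in L^2(\Omega)$. There is $v\in W^{1,2}_0(\Omega)$ with $\Delta v=f$ and $\|v\|_{L^2}\leq r^2\|f\|_{L^2}$. Hence every weak solution of $\Delta u=f$ lies within $L^2$-distance $r^2\|f\|_{L^2}$ of a harmonic function.
\end{lemma}

\begin{proof}
For $v\in C^\infty_c(\Omega^\reg)$ we have $m\int v^2=-2\int v\langle R,\nabla v\rangle$, so $\|v\|_{L^2}\leq r\|\nabla v\|_{L^2}$. Now apply the Riesz representation theorem.
\end{proof}

\begin{lemma}\label{tangential}
If $h$ is harmonic on $\R^k\times Z$, then so is $\p h/\p s_i$.
\end{lemma}

\begin{proof}
The difference quotients are harmonic and locally bounded in $L^2$. By the Caccioppoli inequality they are locally bounded in $W^{1,2}$.
\end{proof}

\section{Homogeneous harmonic functions on polyhedral cones}

\subsection{Spectral theory}

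Let $Y$ be a polyhedral cone. Rellich's theorem on each simplex shows that $W^{1,2}(L)\subset L^2(L)$ is compact. So $L^2(L)$ has an orthonormal basis of eigenfunctions $\phi_i$ of $-\Delta_L$, smooth on $L^\reg$, with eigenvalues $d_i(d_i+m-2)$, where $0=d_0<d_1\leq d_2\leq\dots\to\infty$. The functions $\rho^{d_i}\phi_i$ are harmonic. Every harmonic $h\in W^{1,2}(B_r)$ has an $L^2$-convergent expansion
\begin{equation}\label{expansion}
h=\sum_i a_i\rho^{d_i}\phi_i .
\end{equation}
Indeed, $\int_Lh(\rho,\cdot)\phi_i$ solves an Euler equation whose second solution, $\rho^{2-m-d_i}$ or $\log\rho$, has infinite energy. In particular, homogeneous harmonic functions of negative degree vanish, and those of degree zero are constant.

\begin{lemma}\label{bochner}
Let $Z$ be a polyhedral cone of dimension $c\geq3$. Let $\sigma$ be a section of a flat Euclidean vector bundle over $Z^\reg\setminus\{o\}$ whose components in local parallel frames are harmonic. If $\sigma$ is homogeneous of degree $e\in(2-c,0]$ and bounded on the link, then $\sigma$ is parallel.
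\end{lemma}

\begin{proof}
On the regular part of the link, $\nabla^*\nabla\sigma=\lambda\sigma$ with $\lambda=e(e+c-2)\leq0$. Pairing with $\chi_j^2\sigma$ gives
\[ \int_L|\nabla(\chi_j\sigma)|^2=\lambda\int_L\chi_j^2|\sigma|^2+\int_L|\nabla\chi_j|^2|\sigma|^2 . \]
The last term tends to zero, so $\int_L|\nabla\sigma|^2\leq\lambda\int_L|\sigma|^2$. If $e<0$, then $\lambda<0$ and $\sigma=0$. If $e=0$, then $\sigma$ is parallel both along the link and along rays.
\end{proof}

\subsection{Sub-quadratic harmonic functions}

Let $P$ be homogeneous harmonic of degree $d\leq2$ on $Y=\R^k\times Z$. We claim that
\begin{equation}\label{split}
P=P_0+\sum_{i=1}^k s_iP_i+Q,
\end{equation}
where $\Hess Q$ is parallel, $Q=0$ if $d<2$, and $P_0$, $P_i$ are homogeneous harmonic functions on $Z$ of degrees $d$ and $d-1$. By Lemma \ref{tangential}, the functions $a_{ij}=\p_{s_i}\p_{s_j}P$ are harmonic of degree $d-2$. They are therefore constant, and zero if $d<2$. Take $Q=\frac12\sum a_{ij}s_is_j-\frac1{2c}(\sum a_{ii})\rho_Z^2$. Then $P-Q$ is harmonic and affine in $s$. Its derivatives $P_i$ are harmonic, hence so are the $s_iP_i$ and $P_0$.

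\begin{proposition}\label{codim2}
Let $Y=\R^{m-2}\times\C_\beta$. If $E$ is admissible, then $DP$ is parallel for every homogeneous harmonic $P$ of degree at most $2$. Otherwise there is such a $P$ of degree less than $2$ with $DP\neq0$.
\end{proposition}

\begin{proof}
In the local flat coordinate $w=re^{i\beta\theta}$, the homogeneous harmonic functions on $\C_\beta$ are $\mathrm{Re}(aw^{j/\beta})$, with $a\in\C$ and $j\geq0$ an integer. Let $E$ be admissible and use \eqref{split}.

The Hessian of $P_0$ lies in $S_0^2N$, so $DP_0=0$ if $\beta>1/2$ and $\beta\neq1$. For the other values of $\beta$, the inequality $j/\beta\leq2$ forces $j/\beta\in\{0,1,2\}$, and $\Hess P_0$ is parallel. The Hessian of $s_iP_i$ lies in $(T\odot N)\oplus S_0^2N$, so $D(s_iP_i)=0$ if $\beta>1$. If $\beta\leq1$, then $j/\beta\leq1$ forces $j/\beta\in\{0,1\}$, and $\Hess(s_iP_i)$ is parallel.

Conversely, fix a regular point with $s=0$. For $\beta\neq1$, the Hessians there of the functions $\mathrm{Re}(aw^{1/\beta})$ span $S_0^2N$. Their degree is less than $2$ when $\beta>1/2$. The Hessians of the functions $s_i\mathrm{Re}(aw^{1/\beta})$ span $T\odot N$, and their degree is less than $2$ when $\beta>1$.
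\end{proof}

In higher depth we need a boundedness hypothesis, which the induction in Section 5 will supply.

\begin{proposition}\label{gap}
Let $Z$ be a polyhedral cone of dimension $c\geq3$. Assume that
\begin{itemize}
\item[(H)] for every $l\geq0$, every admissible $E'$ on $\R^l\times Z$ and every harmonic $h$ on $\R^l\times Z$, the tensor $\pi_{E'}\Hess h$ is locally bounded away from the spine.
\end{itemize}
If $E$ is admissible on $Y=\R^k\times Z$, then $DP$ is parallel for every homogeneous harmonic $P$ of degree $d\leq2$.
\end{proposition}

\begin{proof}
The statement is trivial for $d\leq0$, and we argue by induction on $\lceil d\rceil$. The tensor $\nabla_{\p_{s_i}}DP=D(\p_{s_i}P)$ is parallel by induction. It has degree $d-3\neq0$, so it vanishes. Thus $DP$ is the pull-back of a harmonic section over $Z^\reg$ of degree $d-2$, which is bounded on the link by (H). Lemma \ref{bochner} applies if $d>4-c$. The only case left is $c=3$ and $0<d\leq1$.

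In this case the $P_i$ in \eqref{split} are constant, so $\Hess P=\Hess P_0$ is a section of $S_0^2T^*Z$. Let $F$ be the orthogonal projection of $E$ to $S_0^2T^*Z$. It is a parallel subbundle, and an element of $S_0^2T^*Z$ is orthogonal to $E$ exactly when it is orthogonal to $F$. We may assume $F\neq0$, and we show that $\Hess P_0\perp F$.

We first choose a parallel subbundle $W\subset T^*Z^\reg$. If every edge of $Z$ has $\beta\leq1$, let $W$ be the whole bundle. Otherwise, near an edge with $\beta>1$ and arc length $t$, we have the orthogonal decomposition
\[ S_0^2T^*Z=\R\,(3dt^2-g_Z)\oplus(dt\odot N)\oplus S_0^2N . \]
Conditions (A1) and (A2) force $F=\R\,(3dt^2-g_Z)$ there. By parallel transport, at every regular point $F$ is spanned by $3w^2-g_Z$ for a unit covector $w$, unique up to sign. Let $W=\R w$. The same reasoning shows that $W$ is tangent to \emph{every} edge with $\beta>1$.

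In both cases $E'=ds\odot W$ is admissible on $\R\times Z$: it is orthogonal to $S^2N$ at every edge, and lies in $S^2T$ when $\beta>1$. The function $sP_0$ is harmonic, and
\[ \pi_{E'}\Hess(sP_0)=2\,ds\odot\pi_WdP_0 . \]
By (H), $\pi_WdP_0$ is bounded on the link of $Z$. Its degree is $d-1\in(-1,0]$, so it is parallel by Lemma \ref{bochner}. This means that $\Hess P_0(\cdot,w)=0$ for all $w\in W$. If $W$ is the whole bundle, we are done. If not, $\langle\Hess P_0,3w^2-g_Z\rangle=3\Hess P_0(w,w)-\Delta P_0=0$.
\end{proof}

\section{Quantitative considerations}

\subsection{Controlled points}

Fix $0<\nu\leq1$. In this section and in Proposition \ref{key}, $\Theta$ is defined with $\nu$ in place of $\mu$, that is,
\[ \Theta(r)=Mr^\nu+\int_0^\infty\min\{1,(r/t)^\nu\}\,\kappa(t)\frac{dt}{t},\qquad M=\|u\|_{L^2(\Omega)}+\|f\|_{L^\infty(\Omega)} . \]
This formula shows that
\begin{equation}\label{mono}
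\Theta(r)\text{ is non-decreasing},\quad r^{-\nu}\Theta(r)\text{ is non-increasing},\quad \kappa(r)\leq\Theta(r).
\end{equation}
Replacing $\kappa(t)$ by $\kappa(\lambda t)$ has the same effect on the integral as replacing $r$ by $\lambda r$.

We call a point $x$ \emph{$\nu$-controlled} if every neighborhood $\Omega$ of $x$ contains a neighborhood $\Omega'$ on which \eqref{est} holds, with $C$ independent of $u$, $f$ and $\kappa$. This property depends only on $(T_xX,E)$. At the vertex of a cone it suffices, by scaling, to check one pair of balls.

\begin{lemma}\label{cover}
Regular points are $\nu$-controlled. If $\Omega'\Subset\Omega$ and all points of $\overline{\Omega'}$ are $\nu$-controlled, then \eqref{est} holds for the pair $(\Omega',\Omega)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{Wan}, a $C^2$ solution on the Euclidean unit ball satisfies
\[ |\Hess u(x)-\Hess u(y)|\leq C\Big(r\sup|u|+\int_0^r\frac{\kappa(t)}tdt+r\int_r^1\frac{\kappa(t)}{t^2}dt\Big) \]
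for $x,y\in B_{1/2}$ and $r=|x-y|$. The inequality extends to weak solutions by mollification. In the interior $|u|\leq CM$, so after shrinking the ball the right side is at most $C\Theta(r)$. The average of $\Hess u$ against a fixed test function is $O(M)$, and the supremum bound follows.

For the second statement, cover $\overline{\Omega'}$ by finitely many open sets on which \eqref{est} holds. Paths shorter than a Lebesgue number lie in one of them. For longer paths, $\osc_\gamma Du\leq2\sup|Du|\leq C\Theta(1)\leq C\Theta(|\gamma|)$ by \eqref{mono}.
\end{proof}

\subsection{Approximation at a vertex}

Let $\cH$ be the finite dimensional space spanned by the homogeneous harmonic functions of degree less than $2+\nu$ on a polyhedral cone $Y$. Write $\dist_r$ for the distance in the norm $\|\cdot\|_{B_r}$. The terms of \eqref{expansion} are orthogonal on every $B_r$, and their norms are proportional to $r^{d_i}$. Hence, for $h$ harmonic on $B_r$,
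\begin{equation}\label{decay}
\dist_{r/2}(h,\cH)\leq2^{-2-\nu}\dist_r(h,\cH).
\end{equation}

\begin{lemma}\label{approx}
Suppose that $DP$ is parallel for every $P\in\cH$, and let $\Delta u=f$ on $\Omega\supset B_1$. There is a parallel section $\tau$ of $E$ over $Y^\reg$, with $|\tau|\leq C\Theta(1)$, such that the following holds. For each $0<r\leq1$ there is a weak solution of $\Delta Q=f(o)$ on $Y$, with $DQ$ parallel, for which
\[ \|u-Q\|_{B_r}\leq Cr^2\Theta(r),\qquad |DQ-\tau|\leq C\Theta(r). \]
\end{lemma}

\begin{proof}
Put $v=u-f(o)\rho^2/2m$, so that $|\Delta v|\leq\kappa(r)$ on $B_r$. Let $r_j=2^{-j}$, let $P_j$ be the $L^2(B_{r_j})$-projection of $v$ to $\cH$, and set $e_j=r_j^{-2}\|v-P_j\|_{B_{r_j}}$. Then $e_0\leq CM$. Lemma \ref{harm} gives a harmonic $h$ with $\|v-h\|_{B_{r_j}}\leq Cr_j^2\kappa(r_j)$. By \eqref{decay},
\[ e_{j+1}\leq2^{-\nu}e_j+C\kappa(r_j). \]
Iterating, $e_l\leq CMr_l^\nu+C\sum_{i<l}(r_l/r_i)^\nu\kappa(r_i)$. We sum over $l\geq j$ to get
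\begin{equation}\label{sum}
\sum_{l\geq j}e_l\leq CMr_j^\nu+C\sum_{i\geq0}\min\{1,(r_j/r_i)^\nu\}\kappa(r_i)\leq C\Theta(r_j).
\end{equation}
The last inequality compares the $i$-th term with the integral over $[r_i,2r_i]$.

For $P\in\cH$, only the component of degree $2$ contributes to $DP$, since the others give parallel tensors of non-zero degree. Orthogonality and finite dimensionality then give $|DP|\leq Cr^{-2}\|P\|_{B_r}$ for all $r$. Therefore $|DP_0|\leq CM$ and $|DP_{j+1}-DP_j|\leq C(e_j+e_{j+1})$.

Set $Q_j=P_j+f(o)\rho^2/2m$. By \eqref{sum}, the parallel sections $DQ_j$ converge to some $\tau$, with $|DQ_j-\tau|\leq C\Theta(r_j)$. For $r_{j+1}<r\leq r_j$ we take $Q=Q_j$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proposition}[Key step]\label{key}
Let $Y=\R^k\times Z$ have spine $V$. Suppose that all points of $Y\setminus V$ are $\nu$-controlled, and that $DP$ is parallel for every $P\in\cH$. Then the vertex is $\nu$-controlled.
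\end{proposition}

\begin{proof}
We may assume $V\subset\Sigma$, since otherwise $Y=\R^m$. We prove \eqref{est} for $\Omega=B_2$ and $\Omega'=B_{1/16}$. By translation, Lemma \ref{approx} applies at each $p\in V\cap\Omega'$ and gives a parallel section $\tau_p$. Write $\delta=d(\cdot,V)$ and
\[ A(p,r)=\{y\in B(p,r/2):\ \delta(y)>r/16\}. \]

\emph{Step 1: away from the spine.} By Lemma \ref{cover}, the estimate \eqref{est} holds for the pair $(A(o,1),B_1)$. Given $p$ and $r\leq1$, take $Q$ from Lemma \ref{approx} and apply the estimate to
\[ \tilde u(y)=r^{-2}(u-Q)(p+ry),\qquad\Delta\tilde u(y)=f(p+ry)-f(p). \]
Here $\|\tilde u\|_{L^2(B_1)}+\sup_{B_1}|\Delta\tilde u|\leq C\Theta(r)$, and $\Delta\tilde u$ has modulus $\kappa(r\,\cdot)$. By \eqref{mono}, $t^\nu\Theta(r)\leq\Theta(tr)$ for $t\leq1$. So the function $\tilde\Theta$ attached to $\tilde u$ satisfies $\tilde\Theta(t)\leq C\Theta(tr)$ for $t\leq1$. Since $DQ$ is parallel and $|DQ-\tau_p|\leq C\Theta(r)$, we obtain
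\begin{align}
|Du-\tau_p|&\leq C\Theta(r)&&\text{on }A(p,r)^\reg,\label{s1}\\
\osc_\gamma Du&\leq C\Theta(|\gamma|)&&\text{for }\gamma\subset A(p,r)^\reg\text{ with }|\gamma|\leq r.\label{s2}
\end{align}

\emph{Step 2: along the spine.} Let $p,q\in V\cap\Omega'$ be at distance $t>0$, so $t<1/8$. A regular point that projects to $p$ and has $\delta=t$ lies in $A(p,8t)\cap A(q,8t)$. Since $|\tau_p-\tau_q|$ is constant, \eqref{s1} gives $|\tau_p-\tau_q|\leq C\Theta(t)$.

Now let $y\in\Omega'$ be regular, with projection $q\in V$. Then $y\in A(q,4\delta(y))$. Both $\delta(y)$ and $d(p,q)$ are at most $d(p,y)$, so
\begin{equation}\label{s3}
|Du-\tau_p|(y)\leq C\Theta(d(p,y))\qquad\text{for all }p\in V\cap\Omega'.
\end{equation}
Taking $p=o$ proves the supremum bound.

\emph{Step 3: arbitrary paths.} Let $\gamma$ be a path in the regular part of $\Omega'$ that starts at $y$, and let $p$ be the projection of $y$. If $|\gamma|<\delta(y)/2$, then $\gamma\subset A(p,4\delta(y))$ and \eqref{s2} applies. Otherwise both endpoints lie within $3|\gamma|$ of $p$. As $\tau_p$ is parallel, \eqref{s3} gives
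\[ \osc_\gamma Du=\osc_\gamma(Du-\tau_p)\leq C\Theta(|\gamma|).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the following by induction on the depth $c$: if $E$ is admissible on $Y=\R^k\times Z$, then $\mu(Y,E)>0$, and the vertex is $\nu$-controlled for all $0<\nu\leq\mu(Y,E)$. For $\R^m$ we have $\mu=1$, and Lemma \ref{cover} applies.

Let $c\geq2$. For any $l$, the tangent cones of $\R^l\times Z$ off the spine have smaller depth, so (H) holds. By Proposition \ref{codim2} or \ref{gap}, $DP$ is parallel for all homogeneous harmonic $P$ on $Y$ of degree at most $2$. The degrees are discrete, and the finitely many other tangent cones of $Y$ have positive $\mu$ by induction. Hence $\mu(Y,E)>0$.

Let $0<\nu\leq\mu(Y,E)$. Every $y\notin V$ is $\nu$-controlled by induction, because $\mu(Y,E)\leq\mu(T_yY,E)$. By the definition of $\mu$, $DP$ is parallel for $P\in\cH$. Proposition \ref{key} completes the induction.

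If $E$ is admissible on $X$, it follows that $\mu>0$ and that all points are $\mu$-controlled. Lemma \ref{cover} gives \eqref{est}, and \eqref{schauder} is the case where $\kappa$ is a multiple of $t^\alpha$. If $E$ is not admissible, Proposition \ref{codim2} gives a harmonic $P$ on a tangent cone with $DP$ non-zero and of negative degree. This proves (a) and (b).

For (c), choose a tangent cone and a harmonic function $P=\rho^d\phi$ on it with $d=2+\mu$ and $DP\neq0$. If $\alpha>\mu$, take $u=P$.

Let $\alpha=\mu$ and $\lambda=d(d+m-2)$. Since $C_c^\infty(L^\reg)$ is dense in $L^2(L)$, it projects onto the finite dimensional $\lambda$-eigenspace. Pick $\psi\in C_c^\infty(L^\reg)$ with projection $(2d+m-2)\phi$. We can then solve $(\Delta_L+\lambda)\zeta=\psi-(2d+m-2)\phi$ with $\zeta\in W^{1,2}(L)$. The function
\[ u=\rho^d(\phi\log\rho+\zeta) \]
satisfies $\Delta u=\rho^\mu\psi\in C^\mu$. Along a regular ray on which $DP\neq0$, we have $Du=\rho^\mu(a\log\rho+b)$ in a parallel frame, with $a\neq0$. This is not $C^\mu$ at the vertex.
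\end{proof}

\subsection{Pointwise estimates}

The estimate in \cite{dBE} is a Campanato bound that uses the regularity of $f$ at one point only. Its tensorial form holds on all cones with angles at most $2\pi$.

\begin{proposition}\label{pointwise}
Let $X$ be a polyhedral cone with cone angles at most $2\pi$, let $E$ be admissible, and let $0<\alpha<\mu$. Suppose that $\Delta u=f\in L^2(B_2)$ weakly, and that $x\in B_1$, $a\in\R$ and $K$ satisfy
\[ |a|+\|u\|_{L^2(B_2)}\leq K,\qquad\|f-a\|_{B(x,r)}\leq Kr^\alpha\quad\text{for }0<r\leq1 . \]
Then there is a section $\sigma$ of $E$ with $\|\sigma\|_{C^\alpha(X)}\leq CK$ and $\|Du-\sigma\|_{B(x,r)}\leq CKr^\alpha$ for $0<r\leq1/4$. Here $C=C(X,E,\alpha)$.
\end{proposition}

\begin{proof}
First, there is $\Lambda$ such that every unit ball in $X$ is isometric, together with $E$, to a ball inside $B_\Lambda$ in a tangent cone of $X$. To see this, use induction on the depth and translate the center $y$ so that $s(y)=0$. If $\rho(y)$ is bounded, we are done. If $\rho(y)$ is large, the dilate of the ball by $1/\rho(y)$ is a small ball centered on the compact link of $Z$, so it embeds in a tangent cone of smaller depth. By scaling and compactness, Lemma \ref{harm} and Theorem \ref{main}(b) therefore hold with scale invariant constants on all pairs $B(x,r/2)\subset B(x,r)$.

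Second, weak solutions satisfy
\begin{equation}\label{L2}
\|\Hess v\|_{B(x,r/2)}\leq C\big(\|\Delta v\|_{B(x,r)}+r^{-2}\|v\|_{B(x,r)}\big).
\end{equation}
By Lemma \ref{harm} and approximation, we may assume that $\Delta v$ is smooth with compact support in the regular part. The bundle $ds\odot T^*X$ is admissible on $\R\times X$. Theorem \ref{main}, applied to $sv$, thus shows that $\nabla v$ is locally bounded. For $\zeta$ with compact support in the regular part, integration by parts gives
\[ \int\zeta^2|\Hess v|^2\leq C\int\big(\zeta^2(\Delta v)^2+|\nabla\zeta|^2|\nabla v|^2\big). \]
Take $\zeta=\eta\chi_j$ with $\eta$ a radial cut-off and let $j\to\infty$. The Caccioppoli inequality then yields \eqref{L2}.

Subtracting $a\rho^2/2m$, we assume $a=0$. With $r_j=2^{-j}$, choose $h_j$ harmonic on $B(x,r_j)$ such that $\|u-h_j\|_{B(x,r_j)}\leq CKr_j^{2+\alpha}$, and put $h_{-1}=0$. Let $\eta_j$ be a $(C/r_j)$-Lipschitz cut-off, equal to $1$ on $B(x,r_j/4)$ and to $0$ outside $B(x,r_j/3)$. By \eqref{est}, the section $\sigma_j=\eta_jD(h_j-h_{j-1})$ satisfies
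\[ |\sigma_j|\leq CKr_j^\alpha,\qquad\osc_\gamma\sigma_j\leq CKr_j^\alpha\min\{1,(|\gamma|/r_j)^\mu\}. \]
So $\sigma=\sum_{j\geq0}\sigma_j$ has $C^\alpha$-norm at most $CK$. On $B(x,r_j/4)$ we have $|\sigma-Dh_j|\leq CKr_j^\alpha$. Now apply \eqref{L2} to $u-h_j$.
\end{proof}

\subsection{K\"ahler metrics}

Freezing the coefficients of a H\"older metric produces a new flat metric on the tangent cone. The next lemma implies that it is isometric to the old one, so that $\mu$ does not change.

\begin{lemma}\label{flow}
Let $Y$ be a polyhedral cone with cone angles at most $2\pi$.
\begin{enumerate}
\item[(a)] If a parallel vector field $W$ on $Y^\reg$ is a non-zero multiple of $R$ at a regular point $y\neq o$, then $Y=\R^m$.
\item[(b)] If $S$ is a parallel symmetric endomorphism of $TY^\reg$, then the vector field $SR$ is complete on $Y^\reg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $m$. If $m=2$, the holonomy is a rotation by $2\pi\beta\leq2\pi$ that fixes $W$, so $\beta=1$. Let $m\geq3$, and normalize so that $y\in L$ and $W(y)=R(y)$. Along a unit speed geodesic $\gamma$ of $L^\reg$ starting at $y$,
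\begin{equation}\label{W}
W=(\cos t)R-(\sin t)\gamma'(t).
\end{equation}
Suppose that $L$ has a singular point at distance less than $\pi$ from $y$. Let $z=\gamma(t_0)$ be a nearest one, with $\gamma$ minimizing. Write $T_zY=\R\times Z$, where the first factor is the ray through $z$. Near $z$, the cone over $\gamma$ is the product of $\R$ with a regular ray of $Z$. By \eqref{W}, the $Z$-component of $W$ is tangent to that ray and has length $\sin t_0\neq0$. By induction $Z$ is Euclidean, a contradiction.

Hence $\exp_y$ defines a local isometry from a punctured round sphere to $L^\reg$. It is injective, because \eqref{W} recovers $t$ and $\gamma'(t)$ from the point $\gamma(t)$. Its image is open, and taking the closure adds one point. No point disconnects $L$, so $L$ is the round sphere.

(b) Since $|SR|\leq C\rho$, an incomplete trajectory converges in finite time to some $x\in\Sigma$. Near $x$ we have $R=R_x+U$, where $R_x$ is the Euler field of $T_xY$ and $U$ is parallel. Let $\pi$ be the projection onto the orthogonal complement of the parallel vector fields of $(T_xY)^\reg$. As $S$ is symmetric and preserves parallel fields, it commutes with $\pi$. Along the trajectory,
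\[ \nabla_t(\pi R_x)=\pi SR=S\pi R_x . \]
Since $\pi R_x$ tends to zero in finite time, it vanishes identically along the trajectory. By (a), $x$ is regular, a contradiction.
\end{proof}

Let $(X,\omega)$ be a compact polyhedral K\"ahler space of complex dimension $n$, with cone angles at most $2\pi$. Take $Du=\dd u$ and $0<\alpha<\mu$. Let $C^{2,\alpha}$ be the Banach space of functions $u\in W^{1,2}(X)\cap C^2(X^\reg)$ for which $\|u\|_{L^2}+\|Du\|_{C^\alpha}$ is finite. A subscript $0$ indicates mean zero with respect to $\omega^n$.

\begin{proposition}\label{kahler}
Let $\omega'$ be a closed real $(1,1)$-form on $X^\reg$, with finite $C^\alpha$-norm and $\omega'\geq\epsilon\omega$ for some $\epsilon>0$. Then
\[ \mathcal Lu=\dd u\wedge(\omega')^{n-1}/\omega^n \]
is an isomorphism $C_0^{2,\alpha}\to C_0^\alpha$. Consequently, if $F$ is small in $C^\alpha$ and $\int e^F(\omega')^n=\int(\omega')^n$, then $(\omega'+\dd\varphi)^n=e^F(\omega')^n$ has a unique small solution $\varphi\in C_0^{2,\alpha}$.
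\end{proposition}

\begin{proof}
Since $\omega'$ is closed, $\mathcal L$ is a uniformly elliptic operator in divergence form. We may integrate by parts because $W^{1,2}_0(X)=W^{1,2}(X)$. So $\mathcal Lu$ has mean zero, and the Poincar\'e inequality gives $\|u\|_{L^2}\leq C\|\mathcal Lu\|_{L^2}$ on $C_0^{2,\alpha}$.

Fix $x\in X$. The limits of $\omega'$ along rays into $x$ define a form $\omega_x$ on $T_xX$ with $|\omega'-\omega_x|\leq C\rho^\alpha$. It is parallel, since the oscillation of $\omega'$ along a path dilated by $t$ is $O(t^\alpha)$. Write $\omega_x=\omega(e^{2S}\cdot,\cdot)$, with $S$ parallel, symmetric and commuting with $J$.

By Lemma \ref{flow}, the time one flow $\Phi$ of $SR$ is a diffeomorphism of $(T_xX)^\reg$. Its differential is $e^S$ followed by parallel transport. Thus $\Phi$ is holomorphic, affine and bi-Lipschitz, and $\Phi^*\omega=\omega_x$. It follows that \eqref{schauder} holds for the Laplacian $\Delta_x$ of $\omega_x$. After scaling, for some $\Lambda$ and all small $r$,
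\begin{align*}
[Du]_{\alpha,B(x,r)}&\leq C_x[\Delta_xu]_{\alpha,B(x,\Lambda r)}+C_{x,r}\big(\sup|Du|+\|u\|_{L^2}\big)\\
&\leq C_xr^\alpha[Du]_{\alpha,X}+C_{x,r}\big(\|\mathcal Lu\|_{C^\alpha}+\sup|Du|+\|u\|_{L^2}\big).
\end{align*}
Choose $r=r_x$ with $C_xr^\alpha\leq1/2$ and cover $X$ by finitely many such balls. Short paths lie in one ball, and long paths are handled by $\sup|Du|$. We can therefore absorb the term $[Du]_{\alpha,X}$.

Next, $\sup|Du|\leq\eta[Du]_{\alpha,X}+C_\eta\|u\|_{L^2}$ for every $\eta>0$. On a compact subset of $X^\reg$ this follows by averaging against a mollifier. The general case follows because a large enough compact subset can be reached from every regular point by a path as short as we wish. Altogether, $\|u\|_{C^{2,\alpha}}\leq C\|\mathcal Lu\|_{C^\alpha}$.

The same bound holds for each form $(1-t)\omega+t\omega'$. It is uniform in $t\in[0,1]$, because the operators depend continuously on $t$. At $t=0$ the operator is onto, by the Riesz theorem and Theorem \ref{main}. The continuity method gives the first claim, and the inverse function theorem gives the second.
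\end{proof}

\appendix

\section{The value of the exponent}

\subsection{Products of cones}\label{products}

Let $X=\C_{\beta_1}\times\dots\times\C_{\beta_n}\times\R^k$, with any $\beta_a>0$. Write $N_a$ and $T$ for the cotangent bundles of the factors, $g_a$ for the metric of $\C_{\beta_a}$, and $\mu_0=\min\{1,1/\beta_1,\dots,1/\beta_n\}$. We claim the following bounds.
\[
\begin{array}{l|l|l}
E&\text{condition}&\text{lower bound for }\mu\\ \hline
S^2T,\ \R g_a&\text{none}&\mu_0\\
T\odot N_a&\beta_a<1&\min\{\mu_0,\,1/\beta_a-1\}\\
N_a\odot N_b,\ a\neq b&\beta_a,\beta_b<1&\min\{\mu_0,\,1/\beta_a-1,\,1/\beta_b-1\}\\
S_0^2N_a&\beta_a<1/2&\min\{\mu_0,\,1/\beta_a-2\}
\end{array}
\]

Let $\cP_d$ be the span of the monomials $s^I\prod_ar_a^{2l_a+|j_a|/\beta_a}e^{ij_a\theta_a}$ of degree $d$, with integers $l_a\geq0$ and $j_a$. Then $\Delta\cP_d\subset\cP_{d-2}$. For $h$ harmonic of degree $e$ we have $\Delta(\rho^{2l+2}h)=(2l+2)(2l+2e+m)\rho^{2l}h$. By induction, every element of $\cP_d$ is a sum of terms $\rho^{2l}h$ with $h\in\cP_{d-2l}$ harmonic. The monomials span a dense subspace of $L^2(B_1)$, by Fourier series and the Weierstrass theorem. Hence every homogeneous harmonic function of degree $d$ lies in $\cP_d$.

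In the first row, the components of $D$ send monomials to multiples of monomials, and a non-constant monomial has degree at least $\mu_0$. For the other rows, consider the $a$-th factor of a monomial. Its differential is zero or has degree at least $\min\{1,1/\beta_a-1\}$. Its trace-free Hessian is zero or has degree at least $\min\{2,1/\beta_a-2\}$. The remaining factors have non-negative degree. This gives the bounds for $X$ itself. In any other tangent cone some factors are replaced by $\R^2$, and $E$ lies in a bundle of the same or an earlier row. The claim follows.

When all $\beta_a<1$ we have $\mu_0=1$, and these are the exponents in \cite{GS2,dBE}. Those papers use polar frames, to which we pass as follows. Let $\sigma$ be a $C^\alpha$ section, over $B_1$, of a bundle in the last three rows. The holonomy around $\{r_a=0\}$ has no fixed vector, so $|\sigma|\leq Cr_a^\alpha$, and likewise for $b$. The polar frame of $N_a$ has derivative $O(1/r_a)$. It follows that the polar components of $\sigma$ are $C^\alpha$ functions.

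This covers all the operators in \cite{dBE} except $r_a^{-2}\p_{\theta_a}^2$ and $r_a^{-1}\p_{r_a}\p_{\theta_a}$ for $\beta_a<1/2$. Up to constants, these differ from components of the Hessian by $r_a^{-1}\p_{r_a}u$ and $r_a^{-2}\p_{\theta_a}u$. The $S^2N_a$-part of the Hessian is bounded, so the holonomy argument shows that the $N_a$-part of $du$ is $O(r_a)$. The two extra terms are therefore averages over $0<t<1$ of polar components of the Hessian, evaluated with $r_a$ replaced by $tr_a$. Hence they are $C^\alpha$ too.

\subsection{Four lines in $\C^2$}\label{four}

We use a construction of Panov \cite{Pan}; see also \cite[Section 2.2]{dBS}. A spherical metric on $S^2$ with cone angles $2\pi\beta_j<2\pi$ lifts to a polyhedral K\"ahler cone metric on $\C^2$, with the same angles along lines through the origin. The link fibers over the sphere, rescaled to curvature $4$, by a map that is locally the Hopf fibration on the regular part.

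\begin{proposition}
Fix $1/2<\beta<1$. Among polyhedral K\"ahler cones on $\C^2$ with angle $2\pi\beta$ along four lines, the exponent $\mu>0$ of the complex Hessian has infimum zero.
\end{proposition}

\begin{proof}
The quadrilateral $G=\{x\in S^2:|x_1|\leq ax_3,\ |x_2|\leq bx_3\}$ has four angles $\pi\beta$ when
\[ \frac{ab}{\sqrt{(1+a^2)(1+b^2)}}=-\cos\pi\beta . \]
As $a\to\infty$ under this constraint, $G$ converges to a lune with vertices $(\pm1,0,0)$. The function $x_1$ has mean zero on $G$, and its Rayleigh quotient tends to $2$. So the first non-zero Neumann eigenvalue satisfies $\lambda\leq2+o(1)$.

Extend an eigenfunction $\phi$ evenly to the double of $G$ and lift it to the corresponding cone. We obtain a harmonic function $P=\rho^d\phi$ with $d(d+2)=4\lambda$, so $0<d\leq2+o(1)$. Since $P$ is invariant under $JR$,
\[ 2DP(R,R)=\Hess P(R,R)+\Hess P(JR,JR)=d^2P . \]
If $DP$ were parallel, $P$ would be a trace-free Hermitian form in local flat coordinates. Then $\phi$ would be the restriction to $G$ of a linear function on $\R^3$. The Neumann condition rules this out, because the normals of the four sides span $\R^3$. Hence $\mu\leq d-2\leq o(1)$, while $\mu>0$ by Corollary \ref{cor}.
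\end{proof}

\begin{thebibliography}{dBE20b}

\bibitem[Caf89]{Caf} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. \textbf{130} (1989), 189--213.

\bibitem[Che86]{Che} J. Cheeger, \emph{A vanishing theorem for piecewise constant curvature spaces}, Lecture Notes in Math. 1201, Springer, 1986, 33--40.

\bibitem[Chi19]{Chi} S.-K. Chiu, \emph{Subquadratic harmonic functions on Calabi-Yau manifolds with maximal volume growth}, arXiv:1905.12965.

\bibitem[CHL05]{CHL} W. Couwenberg, G. Heckman and E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES \textbf{101} (2005), 69--161.

\bibitem[Dau88]{Dau} M. Dauge, \emph{Elliptic boundary value problems on corner domains}, Lecture Notes in Math. 1341, Springer, 1988.

\bibitem[dBE20a]{dBE} M. de Borbon and G. Edwards, \emph{Schauder estimates on products of cones}, arXiv:2002.07668.

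\bibitem[dBE20b]{dBE2} M. de Borbon and G. Edwards, \emph{Calabi-Yau metrics with cone singularities along intersecting complex lines: the unstable case}, arXiv:2006.06065.

\bibitem[dBP21]{dBP} M. de Borbon and D. Panov, \emph{Polyhedral K\"ahler cone metrics on $\C^n$ singular at hyperplane arrangements}, preprint, 2021.

\bibitem[dBS17]{dBS} M. de Borbon and C. Spotti, \emph{Calabi-Yau metrics with conical singularities along line arrangements}, arXiv:1712.07967.

\bibitem[Don11]{Don} S. Donaldson, \emph{K\"ahler metrics with cone singularities along a divisor}, arXiv:1102.1196.

\bibitem[EL26]{EL} N. Edelen and C. Li, \emph{Sharp Neumann eigenvalue estimates and $C^2$ elliptic regularity in non-obtuse polyhedral domains}, arXiv:2608.17194.

\bibitem[GS16]{GS1} B. Guo and J. Song, \emph{Schauder estimates for equations with cone metrics, I}, arXiv:1612.00075.

\bibitem[GS18]{GS2} B. Guo and J. Song, \emph{Schauder estimates for equations with cone metrics, II}, arXiv:1809.03116.

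\bibitem[GY18]{GY} Y. Gui and H. Yin, \emph{Schauder estimates on smooth and singular spaces}, arXiv:1803.05081.

\bibitem[HS16]{HS} H.-J. Hein and S. Sun, \emph{Calabi-Yau manifolds with isolated conical singularities}, arXiv:1607.02940.

\bibitem[MR10]{MR} V. Maz'ya and J. Rossmann, \emph{Elliptic equations in polyhedral domains}, Amer. Math. Soc., 2010.

\bibitem[Pan09]{Pan} D. Panov, \emph{Polyhedral K\"ahler manifolds}, Geom. Topol. \textbf{13} (2009), 2205--2252.

\bibitem[Wan06]{Wan} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\end{thebibliography}

\end{document}
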